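\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbf{Z}}
\newcommand\End{\operatorname{End}}
\newcommand\gen[1]{\left\langle#1\right\rangle}

\begin{document}

\title{Forcible groups and Gasch\"utz covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is \emph{forcible} if it embeds in every finite cover of some fixed finite group.
Eberhard, Guralnick, Schildkraut, and Tracey showed that the forcible groups are exactly the abelian groups with elementary-by-cyclic Sylow subgroups.
We give a short elementary proof, in which the Nielsen--Schreier theorem replaces cohomology and universal Frattini covers, and a count of $p$th powers replaces the Thompson--Mann theorem.
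We also answer their question about forcible collections of groups.
\end{abstract}

\maketitle

\section{Introduction}

Which subgroups become unavoidable in a finite group once a suitable quotient is prescribed?
Cyclic groups do, because the order of an element divides the order of each of its lifts.
So do elementary abelian groups: by theorems of Thompson \cite[III, 12.3]{huppert} and Mann \cite{mann}, a finite $p$-group needing at least $2k^2$ generators contains $C_p^k$.
Eberhard, Guralnick, Schildkraut, and Tracey \cite{EGST} recently found the complete list, settling a question from \cite{schildkraut}.
We use their terminology.

\begin{definition}
A \emph{cover} of a finite group $G$ is a finite group $U$ with an epimorphism $U \to G$.
If $H$ embeds in every cover of $G$, then $G$ \emph{forces} $H$.
A finite group forced by some $G$ is \emph{forcible}.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.3]{EGST}}]
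\label{thm:main}
For a finite group $H$, forcibility is equivalent to being abelian with all Sylow subgroups elementary-by-cyclic.
\end{theorem}

The condition on the Sylow $p$-subgroup means that it has the form $C_{p^m} \times C_p^j$ with $m,j \ge 0$, or equivalently that it does not contain $C_{p^2} \times C_{p^2}$.

The purpose of this note is to give a simpler proof.
In \cite{EGST}, necessity is proved in three stages.
A cover is assembled from induced modules and cohomology classes using Shapiro's lemma; it is compared with the profinite universal Frattini $p$-cover; and the resulting covers are composed, one prime at a time.
We replace all three stages by one lifting property of the group $F/[R,R]R^n$, where $G=F/R$ is a free presentation.
Sufficiency is deduced in \cite{EGST} from the Thompson--Mann theorem.
Any bound of that type will do, and we prove one directly, with a worse constant, by an argument that treats all primes alike.

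Besides the Nielsen--Schreier theorem, the proof uses only textbook facts about finite $p$-groups and nilpotent groups.
It is contained in Section~\ref{sec:covers}.
Section~\ref{sec:collections} is a complement, not needed for the proof, which gives a negative answer to the question closing the introduction of \cite{EGST}.

\section{Gasch\"utz covers}
\label{sec:covers}

Fix a finite group $G$ and write $G = F/R$ with $F$ free of finite rank.
For $n \ge 1$ put
\[
    N = [R,R]R^n, \qquad U_n = F/N, \qquad K = R/N,
\]
and let $\phi : U_n \to G$ be the natural map, whose kernel is $K$.
Having finite index in $F$, the group $R$ is finitely generated.
So $K$ is a finite abelian group of exponent dividing $n$, and $U_n$ is a cover of $G$.
For prime $n$ this is the classical Gasch\"utz extension \cite{gaschutz} (see also \cite[Section~2.3]{AB}).
Its usual universal property concerns extensions of $G$. The point for us is that the same argument applies to every subgroup.

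\begin{lemma}
\label{lem:lift}
Let $H \le U_n$, and let $\pi : E \to \phi(H)$ be an epimorphism whose kernel is abelian of exponent dividing $n$.
Then there is a homomorphism $\lambda : H \to E$ with $\pi\lambda = \phi|_H$.
\end{lemma}

\begin{proof}
Let $S$ be the preimage of $\phi(H)$ in $F$.
By Nielsen--Schreier $S$ is free, so the natural map $S \to \phi(H)$ lifts to a homomorphism $S \to E$.
The lift sends $R$ into $\ker\pi$, and therefore kills $N$.
It thus descends to $S/N$, which contains $H$.
\end{proof}

\begin{corollary}
\label{cor:avoid}
The covers $U_n$ have the following properties.
\begin{enumerate}
    \item If $x \in U_n$ and $x^n = 1$, then $x \in K$.
    \item If $p$ is prime, then $C_{p^2} \times C_{p^2}$ does not embed in $U_p$.
\end{enumerate}
\end{corollary}

These are the properties obtained for other covers in \cite[Theorem~2.1 and Corollary~2.3]{EGST}, and the idea of testing against a cyclic extension and a nonabelian group of order $p^3$ is taken from there.
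Part (1) is a finite analogue of Higman's theorem that $F/[R,R]$ is torsion-free, which comes from his paper on groups that force themselves \cite{higman}.

\begin{proof}
(1) Let $k$ be the order of $\phi(x)$.
Apply Lemma~\ref{lem:lift} to $H=\gen{x}$ and the map $\pi : \Z/kn\Z \to \gen{\phi(x)}$ sending $1$ to $\phi(x)$, whose kernel is cyclic of order $n$.
Since $n\lambda(x) = 0$, the residue $\lambda(x)$ is a multiple of $k$.
Hence $\phi(x) = \pi\lambda(x) = 1$.

(2) Suppose $H \le U_p$ is isomorphic to $C_{p^2} \times C_{p^2}$.
By (1), $K$ consists exactly of the solutions of $x^p=1$ in $U_p$, so $\phi(H) \cong C_p \times C_p$.
Apply Lemma~\ref{lem:lift} with $E$ nonabelian of order $p^3$ and $\ker\pi = Z(E)$.
Then $E = \lambda(H)Z(E)$ is abelian, a contradiction.
\end{proof}

For sufficiency we need a substitute for Thompson--Mann.
Write $d(P)$ for the least number of generators of $P$, and $\Phi(P)$ for its Frattini subgroup.
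Bounds like the following are classical, and sharper ones are known \cite{GD,HPPS}.
The route through automorphisms of an abelian group is also standard (compare \cite{roseblade}).
Here we combine the familiar computation of $p$th powers in a congruence subgroup with a count of fibres.

\begin{lemma}
\label{lem:rank}
Let $A$ be maximal among the abelian normal subgroups of a finite $p$-group $P$, and let $r = d(A)$.
Then $d(P) \le 3r^2+r$.
\end{lemma}

\begin{proof}
Maximality gives $C_P(A) = A$, so we may regard $P/A$ as a group of units of the ring $\Lambda = \End(A)$.
Additively, $\Lambda$ is a direct sum of $r^2$ cyclic $p$-groups.
Let $Q$ be the kernel of the reduction map $P/A \to (\Lambda/p^2\Lambda)^\times$.
Its index in $P/A$ is at most $p^{2r^2}$, so $d(P) \le r + d(Q) + 2r^2$.
It remains to show that $d(Q) \le r^2$.

Suppose $x,y \in Q$ and $x^p = y^p$, and put $z = x-y$.
As $x \equiv y \equiv 1 \pmod{p^2\Lambda}$, we have
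\[
    0 = x^p-y^p = \sum_{i=0}^{p-1} x^i z y^{p-1-i} = pz + p^2w
\]
for some $w$ in the two-sided ideal generated by $z$.
If $z$ had additive order $p^t$ with $t \ge 2$, then $p^tw = 0$, and multiplying the equation by $p^{t-2}$ would give $p^{t-1}z = 0$, which is absurd.
So $pz = 0$, and there are only $p^{r^2}$ such $z \in \Lambda$.
Thus every fibre of the map $Q \to \Phi(Q)$, $x \mapsto x^p$, has at most $p^{r^2}$ elements.
Hence $p^{d(Q)} = |Q:\Phi(Q)| \le p^{r^2}$.
\end{proof}

We can now finish.
The passage from a generator bound to sufficiency follows \cite[Section~2]{EGST}, with cruder constants.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n = |H|$.

\emph{(only if)}
Suppose $G$ forces $H$.
Then $H$ embeds in $U_n$, and by Corollary~\ref{cor:avoid}(1) its image lies in $K$, so $H$ is abelian.
Also $H$ embeds in $U_p$ for each prime $p$, so by Corollary~\ref{cor:avoid}(2) it does not contain $C_{p^2} \times C_{p^2}$.

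\emph{(if)}
Let $k = d(H)$. We show that $G = C_{n^2}^{4k^2}$ forces $H$.
Let $U$ be a cover of $G$.
Passing to a subgroup, we may assume that no proper subgroup of $U$ maps onto $G$.
Then every maximal subgroup of $U$ contains the kernel, and so is normal, as $G$ is abelian.
Hence $U$ is nilpotent, and it suffices to embed each nontrivial Sylow subgroup
\[
    H_p \cong C_{p^m} \times C_p^{j-1} \qquad (m \ge 1,\ 1 \le j \le k)
\]
in the Sylow $p$-subgroup $P$ of $U$.

Put $q = |H_p|$.
Since $P$ maps onto $C_{q^2}^{4k^2}$, it has an element $g$ of order $q^2$, and $d(P) \ge 4k^2$.
By Lemma~\ref{lem:rank}, $P$ has an abelian normal subgroup $A$ with $d(A) \ge k \ge j$.
Refining $\{a \in A : a^p=1\}$ by a chief series of $P$, we obtain a normal subgroup $V \cong C_p^j$ of $P$.
The orbits of $\gen{g}$ on $V$ have $p$-power length at most $p^j \le q$, so $g^q$ centralizes $V$.
Choose $h \in \gen{g^q}$ of order $p^m$.
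Since $|\gen{h} \cap V| \le p$, there is a subgroup $W \cong C_p^{j-1}$ of $V$ meeting $\gen{h}$ trivially, and $\gen{h} \times W \cong H_p$.
\end{proof}

\section{Forcible collections}
\label{sec:collections}

A collection of finite groups is called \emph{forcible} in \cite{EGST} if there is a finite group each of whose covers contains a copy of some member.
It is asked there whether a finite forcible collection must have a forcible member.
The groups listed in the next theorem form a counterexample, since by Theorem~\ref{thm:main} none of them is forcible.
This also explains why the proof of necessity varies the cover with $H$.

We use a theorem of Alperin \cite{alperin} (see also \cite[III, 12.1]{huppert}): if $p^e>2$ and $A$ is maximal among the abelian normal subgroups of exponent dividing $p^e$ in a finite $p$-group $P$, then $A$ contains every $x \in C_P(A)$ with $x^{p^e}=1$.

\begin{theorem}
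Let $p$ be a prime.
Every cover of $C_{p^2}^3$ contains either $C_{p^2} \times C_{p^2}$ or a nonabelian $p$-group of order at most $p^6$.
\end{theorem}

\begin{proof}
Suppose some cover contains neither.
Its Sylow $p$-subgroup $P$ is again such a cover.
Choose $A$ as in Alperin's theorem with $e=2$, and let $x \in P$ satisfy $x^{p^2}=1$.
If $C_A(x) \ne A$, then $x$ fixes a nontrivial element of $A/C_A(x)$, so there is $a \in A$ with $1 \ne [a,x] \in C_A(x)$.
Then $\gen{a,x} = \gen{a}\gen{[a,x]}\gen{x}$ is nonabelian of order at most $p^6$, contrary to assumption.
So $x$ centralizes $A$, and therefore $x \in A$.

Put $V = \{a \in A : a^p=1\}$.
We have shown that all elements of order $p$ in $P/V$ lie in $A/V$.
Moreover $|A/V| \le p$, because $A$ does not contain $C_{p^2} \times C_{p^2}$.
Thus $P/V$ has at most one subgroup of order $p$, so it is cyclic or generalized quaternion \cite[III, 8.2]{huppert}, and $d(P/V) \le 2$.
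But the epimorphism $P \to C_{p^2}^3 \to C_p^3$ kills $V$, a contradiction.
\end{proof}

\section*{AI usage disclosure}

This note was prepared by Claude, an AI system made by Anthropic.

\end{document}
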